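\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks]{hyperref}

\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\newcommand{\BC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\tilde{\mathcal H}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\FI}{\mathsf{FI}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
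\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Optimal stability ranges for Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Houghton groups; homology stability; representation stability; plus construction.}

\begin{abstract}
We give an explicit homotopy fibre with the homology of any given Houghton group, twisted or not, in every dimension and on any number of orthants. From it we deduce the optimal range of homological stability for the twisted groups, and we show that their stable homology is that of the symmetric groups. The $i$-th homology of the untwisted groups is a finitely generated $\FI$-module. Its generation degree is exactly $2i$ over the integers and exactly $i+1$ over the rationals.
\end{abstract}

\maketitle

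\section*{Introduction}

Houghton's group $\cH_n$ \cite{H} consists of those permutations of $n$ copies of $\BN=\{1,2,\dots\}$ that translate a cofinite part of each copy within that copy. By a theorem of Brown \cite{B}, it has type $FP_{n-1}$ and does not have type $FP_n$. Bieri and Sach \cite{BS} generalized the construction from $\BN$ to the orthant $\BN^k$, in the following way.

Write $[n]=\{1,\dots,n\}$. A \emph{ray} in $\BZ^k$ is a product of $k$ sets, each of the form $\{a\}$ or $\{a,a+1,\dots\}$, and its \emph{dimension} is the number of infinite factors. A map from a subset of $\BZ^k\times[m]$ to $\BZ^k\times[n]$ is a \emph{piecewise translation} if its domain has a finite partition into sets $X\times\{s\}$, with $X$ a ray, on each of which it has the form $(x,s)\mapsto(x+d,t)$. The \emph{twisted Houghton group} $\tH_{k,n}$ is the group of bijective piecewise translations of $\BN^k\times[n]$. Recording where the $k$-dimensional rays go defines a homomorphism $\tH_{k,n}\to\fS_n$, which is split by permuting the orthants. Its kernel is the \emph{Houghton group} $\cH_{k,n}$, and $\cH_{1,n}=\cH_n$.

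Patzt and Wu \cite[Theorem A]{PW} proved that the stabilization map $H_i(\tH_{k,n};\BZ)\to H_i(\tH_{k,n+1};\BZ)$ is onto for $n\ge 2i+1$ and bijective for $n\ge 2i+2$. To our knowledge these are the best bounds in the literature. Our first theorem finds the optimal bounds and computes the homology in the stable range.

\begin{thmA}
Let $k,n\ge1$.
\begin{enumerate}
\item The map $H_i(\fS_n;\BZ)\to H_i(\tH_{k,n};\BZ)$ is an isomorphism for $i<\frac n2$. It is not an isomorphism for $i=\lceil\frac n2\rceil$.
\item The map
\[H_i(\tH_{k,n};\BZ)\longrightarrow H_i(\tH_{k,n+1};\BZ)\]
is onto for $n\ge 2i$ and bijective for $n\ge 2i+1$. It is not onto for $n=2i-1$, and it is not injective for $n=2i$.
\item With coefficients in $\BZ[\frac12]$, the map in (a) is an isomorphism for $i<n$. The group $\tH_{1,n}$ is rationally acyclic. For $k\ge2$, the least $i>0$ with $H_i(\tH_{k,n};\BQ)\ne0$ is $\max(n,\,2n-k+1)$.
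\end{enumerate}
\end{thmA}

For the untwisted groups, $n\mapsto H_i(\cH_{k,n};R)$ is an $\FI$-module, that is, a functor on the category of finite sets and injections. For noetherian $R$, Patzt and Wu \cite[Theorem B]{PW} showed that it becomes finitely generated once finitely many values of $n$ are discarded. Their argument gives no bound on the degrees of the generators. We remove the truncation and find the optimal bounds. Let $t_0(V)$ and $t_1(V)$ denote the degrees of generators and relations of an $\FI$-module $V$, as recalled in Section \ref{sec:rep}.

\begin{thmB}
Let $k,i\ge1$, let $R$ be a commutative noetherian ring, and let $V$ be the $\FI$-module with $V_n=H_i(\cH_{k,n};R)$.
\begin{enumerate}
\item $V$ is finitely generated, with $t_0(V)\le 2i$ and $t_1(V)\le 2i+1$.
\item If $R=\BZ$ or $R=\BF_2$, then $t_0(V)=2i$ and $t_1(V)=2i+1$.
\item If $R=\BQ$, then $t_0(V)=i+1$ and $t_1(V)=i+2$.
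\end{enumerate}
\end{thmB}

\begin{rem*}
In proving (c) we identify $H^*(\cH_{k,n};\BQ)$, in degrees less than $n$, with the diagonal coinvariant algebra of $\fS_n$ in $k$ sets of anticommuting variables (Corollary \ref{cor:rational}). Over a field of odd characteristic we obtain $i+1\le t_0(V)\le 2i$, and we do not determine the exact value.
\end{rem*}

Both theorems rest on a description of the homology that is valid in all degrees. Let $T=B\BZ^k$ be the $k$-torus, let $QT=\Omega^\infty\Sigma^\infty T$, and let $W_n=\BZ^k\wr\fS_n$. Adding up $n$ points of $T$ in the infinite loop space $QT$ gives maps
\[T^n\longrightarrow BW_n=E\fS_n\times_{\fS_n}T^n\longrightarrow QT.\]
Recall that a map is \emph{acyclic} if its homotopy fibres are acyclic, or equivalently if it is a homology isomorphism for all local coefficient systems on its target.

\begin{thmC}
For all $k,n\ge1$ there are acyclic maps
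\[B\tH_{k,n}\longrightarrow\hofib(BW_n\to QT)\qquad\text{and}\qquad B\cH_{k,n}\longrightarrow\hofib(T^n\to QT).\]
They lift the maps to $BW_n$ and $T^n$ that record how the $k$-dimensional rays are moved.
\end{thmC}

\begin{rem*}
The use of algebraic $K$-theory to compute the homology of such groups goes back to Szymik and Wahl \cite{SW}. It was developed by Li \cite{Li} for topological full groups, and by Kupers, Lemann, Malkiewich, Miller and Sroka \cite{KLMMS} for scissors automorphism groups. Under their hypotheses all homology is stable, which fails here by Theorem A. We reach the unstable homology by applying group completion to a normal subgroup. For this we use the germs of Bieri and Sach \cite{BS}, a localization sequence of the kind found by Zakharevich \cite{Z}, and Li's formula for the homology of the $K$-theory spectrum.
\end{rem*}

Section \ref{sec:plus} proves Theorem C. In Section \ref{sec:hom} we deduce Theorem A from the known homology of wreath products. Section \ref{sec:rep} proves parts (a) and (b) of Theorem B with the help of the regularity theorem of Church and Ellenberg, and Section \ref{sec:rat} proves part (c). The dimension $k\ge1$ is fixed throughout.

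\section{The plus construction}\label{sec:plus}

We first collect the results from infinite loop space theory that we need. The classifying space of a symmetric monoidal groupoid $\mathcal C$ is an $E_\infty$-monoid, and we denote the associated connective spectrum by $K(\mathcal C)$ \cite{Se}. Passing from $E_\infty$-monoids to spectra is left adjoint to $\Omega^\infty$ in the homotopical sense, so it preserves homotopy pushouts (see \cite{GGN}). We write $\Omega_0^\infty$ for the base component of $\Omega^\infty$.

Let $\fS=\coprod_{n\ge0}\fS_n$ and $\cW=\coprod_{n\ge0}W_n$, with block sum as monoidal structure. By the Barratt--Priddy--Quillen--Segal theorem \cite{Se}, the map $K(\fS)\to K(\cW)$ is the inclusion of the base point $\mathbb S\to\Sigma^\infty T_+$. Its cofibre is $\Sigma^\infty T$, and the composite $BW_n\to Q(T_+)\to QT$ is the map of the introduction.

\begin{thm}[Group completion, {\cite{MS}, \cite[Theorem 1.1]{RW}}]\label{thm:gc}
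Let $\mathcal C$ be a permutative groupoid, and let $X$ be an object such that every object is a summand of some $X^{\oplus j}$. Then the canonical map $B(\varinjlim_j\Aut(X^{\oplus j}))\to\Omega^\infty_0K(\mathcal C)$ is acyclic.
\end{thm}

Suppose that a discrete group $\Gamma$ acts on a totally disconnected, locally compact Hausdorff space $Z$. Let $\mathfrak B$ be the permutative groupoid whose objects are finite sequences of compact open subsets of $Z$. A morphism is a homeomorphism between the disjoint unions, together with a locally constant $\Gamma$-valued function that implements it. The next statement is Li's theorem for the transformation groupoid $\Gamma\ltimes Z$.

\begin{thm}[{\cite[Theorem A]{Li}}]\label{thm:li}
The integral homology of the spectrum $K(\mathfrak B)$ is isomorphic to $H_*(\Gamma;C_c(Z,\BZ))$.
\end{thm}

We now introduce the groupoid to which these results will be applied. Finite unions of rays are closed under intersections and differences, and each of them is a finite disjoint union of rays.

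\begin{defn}
The objects of $\cP$ are the finite sequences $X=(X_1,\dots,X_m)$ of finite unions of rays in $\BZ^k$, regarded as subsets of $\BZ^k\times[m]$. The morphisms are the bijective piecewise translations, and the sum is concatenation. An object is \emph{thin} if it contains no $k$-dimensional ray. The thin objects form a full subgroupoid $\cP'$.
\end{defn}

Put $O_n=\BN^k\times[n]$, so that $\Aut(O_n)=\tH_{k,n}$. The assignment $n\mapsto O_n$ is a symmetric monoidal functor $\iota\colon\fS\to\cP$.

There is also a symmetric monoidal \emph{germ functor} $\gamma\colon\cP\to\cW$. It sends $X$ to the number of entries $X_s$ that are not thin. On some $k$-dimensional ray of such an entry, a given morphism has the form $(x,s)\mapsto(x+d,t)$. The pair $(d,t)$ depends only on $s$, because any two $k$-dimensional rays meet, and these pairs make up an element of $W_n$. We have $\cP'=\gamma^{-1}(0)$, and $\gamma\iota$ is the inclusion $\fS\to\cW$.

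\begin{prop}\label{prop:sphere}
The map $K(\iota)\colon\mathbb S\to K(\cP)$ is an equivalence.
\end{prop}

\begin{proof}
Let $\bar\BZ=\BZ\cup\{\infty\}$, where the integers are isolated and the sets $[a,\infty]$ form a basis of neighbourhoods of $\infty$. Let $\BZ^k$ act on $Z=\bar\BZ^k$ by translation. Intersection with $\BZ^k$ identifies the compact open subsets of $Z$ with the finite unions of rays. As $\BZ^k$ is a dense free orbit, it also identifies $\mathfrak B$ with $\cP$.

The indicator functions of the sets $[a,\infty]$ form a basis of $C_c(\bar\BZ,\BZ)$. Hence $C_c(Z,\BZ)=C_c(\bar\BZ,\BZ)^{\otimes k}$ is a free $\BZ[\BZ^k]$-module of rank one. By Theorem \ref{thm:li}, the homology of $K(\cP)$ is $\BZ$, concentrated in degree zero. The composite $\cP\to\cW\to\fS$ is left inverse to $\iota$, so $K(\iota)$ is a homology isomorphism. Both spectra are connective, and the claim follows.
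\end{proof}

The next proof uses the quotient category from Quillen's $S^{-1}S$-construction \cite{G}.

\begin{prop}\label{prop:loc}
The sequence $K(\cP')\to K(\cP)\to K(\cW)$ is a cofibre sequence.
\end{prop}

\begin{proof}
The homotopy cofibre of $B\cP'\to B\cP$ in $E_\infty$-monoids is the bar construction, that is, the realization of the simplicial groupoid $p\mapsto\cP\times(\cP')^p$. It suffices to show that $\gamma$ induces an equivalence from this space to $B\cW$.

Let $\cQ$ have the same objects as $\cP$, and as morphisms the injective piecewise translations whose image has thin complement. The functor $\gamma$ extends to $\cQ$. The simplicial functor
\[(X,Y_1,\dots,Y_p)\longmapsto(X\to X\oplus Y_1\to\dots\to X\oplus Y_1\oplus\dots\oplus Y_p)\]
is an equivalence from $\cP\times(\cP')^p$ to the groupoid of chains of $p$ morphisms in $\cQ$. These groupoids of chains realize to $B\cQ$. Indeed, on realizing in the $p$-direction first one obtains the categories of chains of $q$ isomorphisms in $\cQ$, each of which is equivalent to $\cQ$. All of this is compatible with $\gamma$, so we have to show that $B\cQ\to B\cW$ is an equivalence.

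By Quillen's Theorem A \cite{Q}, it is enough to show that for each $n$ the category of pairs $(X,\phi\colon\gamma X\to n)$ is cofiltered. It is not empty. Call a subobject of $X$ a \emph{core} if it consists of one $k$-dimensional ray in each entry that is not thin. Given $(X,\phi)$ and $(X',\phi')$, the translations prescribed by $\phi'^{-1}\phi$ carry any sufficiently small core of $X$ into $X'$. That core maps to both objects. Two parallel morphisms have the same germ, so they agree on a core of their source.
\end{proof}

Let $W_n^0$ be the kernel of the homomorphism $W_n\to\BZ^k$ that adds the $n$ translation vectors, and put $\Lambda_n=W_n^0\cap(\BZ^k)^n$. Let $N_n$ be the kernel of $\gamma\colon\tH_{k,n}\to W_n$.

For distinct $s,t\in[n]$ and $u\in[k]$ we define $g_{s,t}^u\in\cH_{k,n}$ as follows. It translates the $s$-th orthant by the basis vector $e_u$. It sends $(x,t)$ to $(x,s)$ if $x_u=1$, and to $(x-e_u,t)$ otherwise. It fixes the other orthants. The germs of these elements generate $\Lambda_n$, so
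\begin{equation}\label{eq:image}
\gamma(\tH_{k,n})\supset W_n^0.
\end{equation}

Let $O_n^j$ be the translate of $O_n$ by $(j,\dots,j)$, and let $\partial_j=O_n\setminus O_n^j$. Then $\partial_j$ is thin, and $N_n=\bigcup_j\Aut(\partial_j)$. For a thin object $X$, let
\[c_X\colon B\Aut(X)\longrightarrow\Omega_0^\infty K(\cP')\]
be the canonical map followed by translation by $-[X]$. Up to homotopy, the maps $c_X$ are compatible with the homomorphisms $\Aut(X)\to\Aut(Y)$ induced by injective piecewise translations $X\to Y$.

\begin{lem}\label{lem:kernel}
Let $n\ge1$. There is a map $BN_n\to\Omega_0^\infty K(\cP')$ whose restriction to $B\Aut(\partial_j)$ is homotopic to $c_{\partial_j}$ for all $j$, and every such map is acyclic. The inclusion $N_m\to N_n$ is a homology isomorphism for $1\le m\le n$, and $\tH_{k,n}$ acts trivially on $H_*(N_n)$.
\end{lem}

\begin{proof}
The set $\partial_{j+1}\setminus\partial_j$ is a translate of $\partial_1$, so $N_n\cong\varinjlim\Aut(\partial_1^{\oplus j})$. Every ray of dimension less than $k$ has a translate inside $\partial_1$. Thus Theorem \ref{thm:gc} provides one map with the stated restrictions, and it is acyclic. The target is a connected $H$-space, so based maps into it that are freely homotopic are based homotopic. Any other map with these restrictions therefore has the same effect on $\pi_1$ and on homology with local coefficients, since both commute with the union over $j$. So it is acyclic too. The last two claims follow from the compatibility of the maps $c_X$.
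\end{proof}

\begin{proof}[Proof of Theorem C]
Consider the commutative square of $E_\infty$-monoids
\[\begin{CD}
B\cP @>>> \Omega^\infty K(\cP)\\
@V{\gamma}VV @VVV\\
B\cW @>>> \Omega^\infty K(\cW).
\end{CD}\]
By Proposition \ref{prop:sphere}, the right vertical map is the inclusion of the homotopy fibre of $Q(T_+)\to QT$. Restricting to the component of $O_n$, we obtain a map
\[B\tH_{k,n}\longrightarrow Y_n:=\hofib(BW_n\to QT)\]
over $BW_n$. It has the same homotopy fibres as the induced map $E\to\Phi$ between the homotopy fibres over $BW_n$. So we must show that $E\to\Phi$ is acyclic.

The space $E$ is a disjoint union of copies of $BN_n$, indexed by $W_n/\gamma(\tH_{k,n})$. The space $\Phi$ is equivalent to $\Omega QT$. The map $W_n\to\pi_1QT=\BZ^k$ is the sum of the translation vectors, so $\pi_0\Phi=W_n/W_n^0$ as a $W_n$-set. Since $\pi_0E\to\pi_0\Phi$ is equivariant, \eqref{eq:image} is an equality and $\pi_0E\to\pi_0\Phi$ is a bijection. As $W_n$ permutes the components transitively, it remains to treat the component $BN_n$ that contains $O_n$.

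The vertical homotopy fibres of the square over $0$ are $B\cP'$ and, by Proposition \ref{prop:loc}, $\Omega^\infty K(\cP')$. They act compatibly on the vertical homotopy fibres over $n$. Acting on the point $O_n$ gives an equivalence $\Omega^\infty K(\cP')\simeq\Phi$. Regard $O_n^j$ as a point of the fibre over $n$ by means of the germ of its inclusion into $O_n$. In that fibre we have $O_n^j\oplus\partial_j\cong O_n$. Hence $O_n^j$ maps to the component $-[\partial_j]$ of $\Omega^\infty K(\cP')$, and $B\Aut(\partial_j)\to BN_n$ is homotopic to the map given by acting on $O_n^j$. It follows that
\[B\Aut(\partial_j)\longrightarrow BN_n\longrightarrow\Phi\simeq\Omega^\infty K(\cP')\]
is homotopic to $c_{\partial_j}$. By Lemma \ref{lem:kernel}, $BN_n$ maps acyclically to its component of $\Phi$.

This proves the first statement. The second follows by pulling back along the covering $T^n\to BW_n$.
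\end{proof}

The proof has also produced an acyclic map $BN_n\to\Omega_0QT$ and extensions
\begin{equation}\label{eq:ext}
1\to N_n\to\tH_{k,n}\to W_n^0\to1,\qquad 1\to N_n\to\cH_{k,n}\to\Lambda_n\to1.
\end{equation}

\begin{cor}\label{cor:fg}
The groups $H_i(\tH_{k,n};\BZ)$ and $H_i(\cH_{k,n};\BZ)$ are finitely generated for all $i$ and $n$. If $R$ is $\BZ$ or a field and $i$ is fixed, then the $R$-module $H_i(\cH_{k,n};R)$ is generated by $O(n^i)$ elements.
\end{cor}

\begin{proof}
The connected $H$-space $\Omega_0QT$ has finitely generated homotopy groups, hence finitely generated homology groups. So $H_q(N_n;R)$ is finitely generated and independent of $n\ge1$. Now apply the Hochschild--Serre spectral sequences of \eqref{eq:ext}. The group $\Lambda_n\cong\BZ^{k(n-1)}$ has finite index in $W_n^0$, and for $\cH_{k,n}$ we have $E^2_{pq}=\bigwedge^p\Lambda_n\otimes H_q(N_n;R)$.
\end{proof}

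\section{Homology stability}\label{sec:hom}

Let us recall the homology of the groups $W_n$. Unless other coefficients are shown, homology in this section is taken with coefficients in a field $\BF$ of characteristic $p\ge0$. The ring $H_*(B\cW)=\bigoplus_nH_*(W_n)$ is graded by the degree and by the \emph{weight} $w=n$. Let $\sigma\in H_0(W_1)$ be the class of a point.

\begin{thm}[{\cite[Part I, \S4]{CLM}}]\label{thm:clm}
There is an isomorphism of bigraded algebras
\[H_*(B\cW)\cong\BF[\sigma]\otimes\cA\otimes\cB,\]
where $\BF[\sigma]\otimes\cA=H_*(B\fS)$ and $\cB\cong H_*(QT)$. Moreover $H_*(Q(T_+))=H_*(B\cW)[\sigma^{-1}]$. The algebras $\cA$ and $\cB$ are free graded-commutative, which means polynomial if $p=2$. The generators of $\cA$ are the non-empty admissible iterated Dyer--Lashof operations on $\sigma$ that satisfy the excess condition. The generators of $\cB$ are a basis of $\tilde H_*(T)$, in weight one, and the corresponding operations on that basis. For $p=0$ there are no operations.
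\end{thm}

We only need a few consequences of this description. A Dyer--Lashof operation multiplies the weight by $p$ and, when its value is not zero, it multiplies the degree by at least $p$. The generators of $\cA$ of weight $p$ have degree at least $2p-3$. Therefore monomials $a\in\cA$ and $b\in\cB$ satisfy
\begin{equation}\label{eq:slopes}
\deg b\ge w(b),\qquad\deg a\ge\tfrac12w(a),\qquad\deg a\ge w(a)\ \text{ if }p\ne2.
\end{equation}
For $p=2$, the generator $\xi\in H_1(\fS_2)$ of $\cA$ has degree $1$ and weight $2$.

\begin{defn}
A pair of non-zero monomials $a\in\cA$ and $b\in\cB$ is \emph{$n$-critical} if
\[w(a)\le n<w(a)+w(b).\]
Let $\mu_p(n)$ be the least value of $\deg a+\deg b$ on an $n$-critical pair, or $\infty$ if there is none.
\end{defn}

\begin{prop}\label{prop:first}
For $n\ge1$, the least $i$ with $H_i(\tH_{k,n},\fS_n)\ne0$ is $\mu_p(n)-1$. If $\mu_p(n)=\infty$, there is no such $i$.
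\end{prop}

\begin{proof}
We may assume that $\BF$ is algebraically closed. We use the notation for pairs also for the relative homology of a map.

Consider first the map $BW_n\to B\fS_n\times QT$. Its composite to $QS^0\times QT\simeq Q(T_+)$ is the group completion map, which is injective on homology by Theorem \ref{thm:clm}. Thus $H_*(W_n)\to H_*(B\fS_n\times QT)$ is injective. The source has a basis indexed by the pairs $(a,b)$ with $w(a)+w(b)\le n$. The target has a basis indexed by the pairs with $w(a)\le n$. Both are finite-dimensional in each degree. So the first non-zero group $H_q(B\fS_n\times QT,BW_n)$ occurs for $q=\mu_p(n)$.

The map $BW_n\to B\fS_n\times QT$ lies over $QT$, and on homotopy fibres it is $Y_n\to B\fS_n$. By Theorem C and the splitting of $\tH_{k,n}\to\fS_n$, we have
\[U_q:=H_q(B\fS_n,Y_n)\cong H_{q-1}(\tH_{k,n},\fS_n).\]
This space is finite-dimensional by Corollary \ref{cor:fg}. For each character $\chi\colon\pi_1QT=\BZ^k\to\BF^\times$ there is a relative Serre spectral sequence
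\[E^2_{rq}=H_r(QT;U_q\otimes\chi)\Longrightarrow H_{r+q}(B\fS_n\times QT,BW_n;\chi).\]
If all $U_q$ vanish, then $\mu_p(n)=\infty$. Otherwise let $q$ be least with $U_q\ne0$. The trivial character shows that $\mu_p(n)\ge q$. The $\BZ^k$-module $U_q$ has a one-dimensional quotient, so there is a $\chi$ for which $E^2_{0q}\ne0$. For this $\chi$ the abutment is non-zero in degree $q$.

It remains to see that $\chi$ is trivial. If it were not, then $H_*(T;\chi)=0$. The K\"unneth theorem would give $H_*(T^n;\chi)=0$, and hence $H_*(W_n;\chi)=0$. It would also give $H_*(B\fS_n\times QT;\chi)=0$, because addition in $QT$ is an equivalence from the product of $T$ and the universal cover $\widetilde{QT}$ to $QT$. The abutment would then vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
An $n$-critical pair has $w(b)\ge1$. By \eqref{eq:slopes}, its degree is at least $\frac12w(a)+w(b)\ge\frac{n+2}2$. Proposition \ref{prop:first}, applied to all fields, gives $H_i(\tH_{k,n},\fS_n;\BZ)=0$ for $i<\frac n2$.

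Now let $p=2$ and let $x\in H_1(T)$ be a generator of $\cB$. The pair $(\xi^m,x)$ is $2m$-critical and the pair $(\xi^{m-1},x^2)$ is $(2m-1)$-critical. Both have degree $m+1$, so $\mu_2(n)=\lceil\frac n2\rceil+1$. By the universal coefficient theorem, $H_i(\tH_{k,n},\fS_n;\BZ)\ne0$ for $i=\lceil\frac n2\rceil$. Part (a) follows from the decomposition
\[H_i(\tH_{k,n};\BZ)=H_i(\fS_n;\BZ)\oplus H_i(\tH_{k,n},\fS_n;\BZ).\]

This decomposition is compatible with stabilization. Nakaoka \cite{N} proved that $H_i(\fS_n;\BZ)\to H_i(\fS_{n+1};\BZ)$ is always injective, and bijective for $n\ge2i$. By (a), the second summand vanishes for $n\ge2i+1$ and is non-zero for $n=2i$. This proves all of (b) except the claim for $n=2i-1$. In that case the first summand is not mapped onto. Otherwise $\fS_{2i-1}\to\fS_{2i}$ would be an integral homology isomorphism in degrees at most $i$, whereas $\xi^i\in H_i(\fS_{2i};\BF_2)$ is not divisible by $\sigma$.

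For $p\ne2$, \eqref{eq:slopes} gives $\mu_p(n)\ge n+1$, which proves the first claim of (c). For $p=0$ we have $\cA=\BF$, and $\mu_0(n)$ is the least degree of a non-zero product of $n+1$ elements of $\tilde H_*(T)$ in $\cB$. If $k=1$, there is no such product. If $k\ge2$, the least degree is attained by taking $\min(k,n+1)$ distinct generators of degree one and all other factors of degree two. So $\mu_0(n)=\max(n+1,\,2n+2-k)$.
\end{proof}

\begin{rem}
The group $\tH_{2,n}$ has the rational homology of $S^{2n-1}$. Indeed, for $k=2$ the group $N_n$ has the rational homology of a circle, with trivial action. The exterior powers of the standard representation of $\fS_n$ are distinct and absolutely irreducible, so $H_*(W_n^0;\BQ)$ is one-dimensional in degree $2n-2$ and zero above. By \eqref{eq:ext}, $H_*(\tH_{2,n};\BQ)$ is one-dimensional in degree $2n-1$ and zero above. Theorem A(c) covers the lower degrees.
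\end{rem}

\section{Representation stability}\label{sec:rep}

We start with some facts on $\FI$-modules from \cite{CE}. For an $\FI$-module $V$, let $H_0^\FI(V)_n$ be the quotient of $V_n$ by the images of all $V_J$ with $J\subsetneq[n]$. The left derived functors $H_m^\FI(V)_n$ are computed by the total complex of the cube $J\mapsto V_J$, namely
\[\Tot_n(V)=\Big(\dots\to\bigoplus_{|J|=n-2}V_J\to\bigoplus_{|J|=n-1}V_J\to V_n\Big).\]
Let $t_m(V)$ be the supremum of all $n$ with $H_m^\FI(V)_n\ne0$. An $\fS_d$-module $U$ has an \emph{induced} $\FI$-module $\Ind(U)$, whose value on $[n]$ is a sum of copies of $U$ indexed by the $d$-subsets of $[n]$. The functor $\Ind$ is exact, and $H_m^\FI(\Ind(U))=0$ for $m>0$.

\begin{thm}[{\cite[Theorem A]{CE}}]\label{thm:ce}
If $t_0(V)\le a$ and $t_1(V)\le b$, then $t_m(V)\le m+a+b-1$ for all $m>0$.
\end{thm}

The definition of $\Tot_n$ extends to chain complexes of $\FI$-modules. The following lemma is a variant of the bounds of Gan and Li \cite{GL} and of Bahran \cite{Ba}, and the proof uses their filtration. We include it because we need the exact constants.

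\begin{lem}\label{lem:hyper}
Let $C$ be a non-negatively graded chain complex of $\FI$-modules such that $H_j(\Tot_nC)=0$ whenever $j<n$. Then $t_0(H_iC)\le2i$ and $t_1(H_iC)\le2i+1$ for all $i\ge1$.
\end{lem}

\begin{proof}
We may assume that each $C_j$ is a direct sum of representable functors. Let $C^{\le m}$ be the subcomplex generated by the values of $C$ on sets of size at most $m$. Then $C^{\le m}/C^{\le m-1}=\Ind(\bar C(m))$, where $\bar C(m)=H_0^\FI(C)_m$. The complex $\bar C(m)$ is quasi-isomorphic to $\Tot_mC$, so it has no homology below degree $m$.

Define a subcomplex $P\subset C$ by
\[P_j=\{x\in C_j^{\le j}\mid dx\in C_{j-1}^{\le j-1}\}.\]
The $m$-th quotient of the filtration $P\cap C^{\le m}$ is $\Ind(\tau_{\ge m}\bar C(m))$, where the truncation $\tau_{\ge m}$ keeps the cycles in degree $m$ and everything above. The filtration is finite on each finite set, so $P\to C$ is a quasi-isomorphism. Moreover $t_0(P_j)\le j$, and $H_m^\FI(P_j)=0$ for $m>0$.

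Consider the exact sequence $0\to Z\to P_i\to P_{i-1}\to G\to0$. We have $t_0(G)\le i-1$ and $t_1(G)\le i$. Theorem \ref{thm:ce} gives $t_2(G)\le2i$ and $t_3(G)\le2i+1$. By dimension shifting,
\[t_0(Z)\le\max(i,t_2(G))\le2i\qquad\text{and}\qquad t_1(Z)=t_3(G)\le2i+1.\]
Finally, $H_iC$ is the quotient of $Z$ by a submodule generated in degrees at most $i+1$.
\end{proof}

For a finite set $J$, we write $\cH_{k,J}$, $N_J$ and $\Lambda_J$ for the groups defined with $J$ in place of $[n]$. They are functorial for injections, by extending permutations by the identity. From now on $i\ge1$ and $V_J=H_i(\cH_{k,J};R)$.

\begin{prop}\label{prop:upper}
We have $t_0(V)\le2i$ and $t_1(V)\le2i+1$.
\end{prop}

\begin{proof}
Put $G_J=\cH_{k,J\sqcup\{*\}}$. By \eqref{eq:ext}, the translation vectors of the orthants indexed by $J$ give an extension
\[1\to N_{J\sqcup\{*\}}\to G_J\to(\BZ^k)^J\to1.\]
Let $G_J$ act on $R[\BZ^k]$ through the sum of these vectors. The bar complexes $C_J=C_*(G_J;R[\BZ^k])$ form a chain complex of $\FI$-modules.

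Let us check the hypothesis of Lemma \ref{lem:hyper}. Realize $G_{[n]}\to(\BZ^k)^n$ by a fibre bundle $E\to T^n$. For $J\subset[n]$, let $E_J$ be its restriction to the subtorus $T^J$. Then $E_J$ is a classifying space for the preimage $G'_J$ of $(\BZ^k)^J$ in $G_{[n]}$. By Lemma \ref{lem:kernel} and the Hochschild--Serre spectral sequence, the inclusions $G_J\subset G'_J$ induce isomorphisms on homology with coefficients in $R[\BZ^k]$. The Mayer--Vietoris principle now gives
\[H_j(\Tot_nC)\cong H_j\Big(E,\bigcup_{J\subsetneq[n]}E_J;\,R[\BZ^k]\Big).\]
Give $T$ a cell structure with one vertex. Every cell of $T^n$ outside $\bigcup_{J\subsetneq[n]}T^J$ has dimension at least $n$. So these groups vanish for $j<n$, by the relative Serre spectral sequence. Hence $V'=H_iC$ satisfies $t_0(V')\le2i$ and $t_1(V')\le2i+1$.

The inclusions $\cH_{k,J}\subset G_J$ and $R\subset R[\BZ^k]$ define a map $V\to V'$. If $J$ is not empty, Shapiro's lemma identifies $V'_J$ with the homology of the kernel of $G_J\to\BZ^k$. This kernel is an extension of $\Lambda_J$ by $N_{J\sqcup\{*\}}$, so $V_J\to V'_J$ is an isomorphism by Lemma \ref{lem:kernel}. Also $V_\emptyset=0$. Thus $V$ is a submodule of $V'$, and $V'/V$ is concentrated on the empty set. The complexes $\Tot_n$ show that $t_m(V'/V)\le m$. Therefore $t_m(V)\le\max(t_m(V'),m+1)$, which proves the claim.
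\end{proof}

We turn to the lower bounds.

\begin{prop}\label{prop:lower}
If $R$ is $\BZ$ or $\BF_2$, then $t_0(V)\ge2i$. If $R$ is any field, then $t_0(V)\ge i+1$.
\end{prop}

\begin{proof}
Let $v_s\in H^1(\cH_{k,n};\BZ)$ be the first coordinate of the translation vector of the $s$-th orthant. We use the same name for its image with other coefficients. The elements $g^1_{1,2},g^1_{3,4},\dots,g^1_{2i-1,2i}$ have disjoint supports. They define a homomorphism $\BZ^i\to\cH_{k,2i}$, and hence a class $c\in V_{2i}$. The product $v=v_1v_3\cdots v_{2i-1}$ takes the value $\pm1$ on $c$.

On the subgroup $\cH_{k,J}$ we have $v_s=0$ for $s\notin J$, and $\sum_{s\in J}v_s=0$. Also $v_s^2=0$, since $v_s$ is pulled back from a circle. So $v$ restricts to zero whenever $|J|\le i$. Over a field, $c$ is therefore not in the submodule generated in degrees at most $i$.

For the first claim it suffices to show that $v$ restricts to zero modulo $2$ whenever $|J|<2i$. Let $\ell$ be the M\"obius line bundle pulled back along the first coordinate of $T$. The map $T\to BO$ that classifies $\ell-1$ extends to an infinite loop map $QT\to BO$. By Theorem C, the composite $B\cH_{k,J}\to T^J\to QT\to BO$ is nullhomotopic. Taking total Stiefel--Whitney classes, we find $\prod_{s\in J}(1+v_s)=1$. Since $(1+v_s)^2=1$, every $I\subset J$ satisfies
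\[\prod_{s\in I}(1+v_s)=\prod_{s\in J\setminus I}(1+v_s)\quad\text{in }H^*(\cH_{k,J};\BF_2).\]
If $|I|=i$ and $|J|<2i$, the right side has no term of degree $i$. So $\prod_{s\in I}v_s=0$, as required.
\end{proof}

\begin{lem}\label{lem:relations}
If $R$ is $\BZ$ or a field, then $t_1(V)>t_0(V)$.
\end{lem}

\begin{proof}
Put $d=t_0(V)$. The two propositions show that $i<d<\infty$. Suppose that $t_1(V)\le d$. Let $\bar V$ be the quotient of $V$ by the submodule generated in degrees less than $d$. Then $\bar V_d\ne0$, and the long exact sequence gives $t_1(\bar V)\le d$. The surjection $\Ind(\bar V_d)\to\bar V$ is bijective in degrees at most $d$, and $H_0^\FI$ of its kernel is $H_1^\FI(\bar V)$. So the kernel is zero. Thus $V_n$ maps onto a direct sum of $\binom nd$ copies of a non-zero finitely generated module. This contradicts Corollary \ref{cor:fg}.
\end{proof}

By Corollary \ref{cor:fg} and the universal coefficient theorem, each $V_n$ is finitely generated over the noetherian ring $R$. So Proposition \ref{prop:upper} gives Theorem B(a). Proposition \ref{prop:lower} and Lemma \ref{lem:relations} then give Theorem B(b).

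\section{Rational representation stability}\label{sec:rat}

The rational bound depends on the fact that $H^*(T^n;\BQ)$ is free over $H^*(QT;\BQ)$ in degrees at most $n$. The counterpart of this fact for commuting variables was predicted by Bergeron \cite{Be}. For recent work on Bergeron's conjectures and on coinvariants in low degrees, see \cite{E} and \cite{X}. We claim no priority for the freeness statement itself. We give a direct proof of it, by an induction for which we need to allow weights.

All algebras in this section are graded-commutative over $\BQ$. Let $A=H^*(T;\BQ)$, the exterior algebra on generators $y_1,\dots,y_k$ of degree one, and let $A_+$ be its part of positive degree. Let $S=\bigoplus_jS^j$ be the free graded-commutative algebra on the graded vector space $A_+$, where $j$ is the word length. For an algebra $E$ we put $E[y]=E\otimes A$. A \emph{point} of $E$ is a $k$-tuple $x$ of elements of degree one. Substituting $x$ for $y$ gives a homomorphism $E[y]\to E$, written $f\mapsto f(x)$.

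\begin{defn}
A \emph{weighted set} is a finite set $J$ with rational numbers $w_s$, $s\in J$, such that no non-empty subset has total weight zero. Let $M_J=A^{\otimes J}$, and let $x_s$ be the point given by the generators of the $s$-th factor. Make $M_J$ an $S$-algebra by sending $a\in A_+$ to
\[p(a)=\sum_{s\in J}w_s\,a(x_s).\]
Let $D_J$ be the quotient of $M_J$ by the ideal generated by all $p(a)$.
\end{defn}

For $L\subset J$, setting $x_s=0$ for $s\notin L$ gives restriction maps $M_J\to M_L$ and $D_J\to D_L$. With the usual signs they form a complex
\begin{equation}\label{eq:cube}
0\to D_J\to\bigoplus_{|L|=|J|-1}D_L\to\bigoplus_{|L|=|J|-2}D_L\to\cdots.
\end{equation}

\begin{prop}\label{prop:free}
Let $J$ be a weighted set with $n$ elements.
\begin{enumerate}
\item The complex \eqref{eq:cube} is exact at the term with $|L|=n-m$ in all degrees $d\le n-m-2$.
\item If $f\in D_J[y]$ is homogeneous of degree $d<n$ and $f(x_s)=0$ for all $s\in J$, then $f=0$.
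\item $\Tor_r^S(M_J,\BQ)_d=0$ for $r\ge1$ and $d<n+r$.
\end{enumerate}
\end{prop}

\begin{proof}
All three statements are clear for $n=0$. Let $n\ge1$, and assume them for all smaller weighted sets.

(a) The $S$-modules $K^m=\bigoplus_{|L|=n-m}M_L$ form a complex, which is the tensor product of $n$ copies of the augmentation $A\to\BQ$. Its cohomology is $A_+^{\otimes n}$, so it is exact in degrees $d<n$. In these degrees the spectral sequence with
\[E_1^{m,-r}=\Tor_r^S(K^m,\BQ)_d\]
converges to zero. Its row $r=0$ is \eqref{eq:cube}. From the second page on, no differential enters this row. The differential that leaves position $(m,0)$ on page $r+1\ge2$ ends in a subquotient of
\[\bigoplus_{|L|=n-m-r-1}\Tor_r^S(M_L,\BQ)_d.\]
By (c) for $L$, this vanishes if $d<n-m-1$. Hence $E_2^{m,0}=0$ in that range.

(b) Write $f=\sum_ef_e$ with $f_e\in(D_J)_e\otimes A_{d-e}$. Adjoin to $J$ a new element $0$ of weight $w_0=-\sum_{s\in J}w_s\ne0$. The relations of $D_J$ give $\sum_{s\in J}w_sf(x_s)=-w_0f(0)$, so $f(0)=0$.

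Let $1\le e\le d$, and let $L\subset J$ have $e+1$ elements. Put $C=(J\setminus L)\sqcup\{0\}$. The weight of a subset of $C$ containing $0$ is minus the weight of a subset of $J$ containing $L$. So $C$ is a weighted set, and it has $n-e<n$ elements. The two factors of $E=D_L\otimes D_C$ provide points $z_s$ of $E$ for all $s\in L\sqcup C=J\sqcup\{0\}$. The identity
\[\sum_{s\in J\sqcup\{0\}}w_s\,h(z_s)=0\]
holds for $h\in A_+$ and for $h=1$, and hence for all $h\in E[y]$. Taking $h(y)=a(y-z_0)$ with $a\in A_+$, we see that $x_s\mapsto z_s-z_0$ defines a homomorphism $\phi\colon D_J\to E$.

The element $g(y)=(\phi f)(y-z_0)$ of $D_L\otimes D_C[y]$ satisfies $g(z_s)=0$ for all $s\in C$. Expand $g$ in a homogeneous basis of $D_L$. Each coefficient is an element of $D_C[y]$ that vanishes at these points. The coefficients of the basis elements of degree $e$ have degree $d-e<|C|$, so they are zero by (b) for $C$. The augmentation $D_C\to\BQ$ turns $g$ into the restriction of $f$ to $D_L[y]$. Thus $f_e$ restricts to zero for every $L$ with $e+1$ elements. By repeated use of (a) with $m=0$, the map $(D_J)_e\to\bigoplus_{|L|=e+1}(D_L)_e$ is injective. So $f_e=0$.

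We are left with $f=f_0\in A_d$. Since $d<n$, the $d$ homogeneous equations $\sum_sw_s\lambda_s^j=0$, for $1\le j\le d$, have a non-zero solution $\lambda\in\BC^J$. Then $x_s\mapsto\lambda_sy$ defines a homomorphism $D_J\to\BC\otimes A/A_{>d}$, which sends $f(x_s)$ to $\lambda_s^df$. Choosing $s$ with $\lambda_s\ne0$ gives $f=0$.

(c) Write $M=M_J$ and $D=D_J=M/I$. A graded linear section $D\to M$ gives a surjection of $S$-modules $\pi\colon S\otimes D\to M$, and $\pi(S^{\ge j}\otimes D)=I^j$. We show by induction on $d$ that $\pi$ is injective in degrees $d\le n$. This suffices, because the $r$-th term of the minimal free resolution of $M$ then vanishes in degrees less than $n+r$, for all $r\ge1$.

Let $\Omega$ have a basis of symbols $\delta x_{s,u}$ of degree one, for $s\in J$ and $u\in[k]$. Let $\delta\colon M\to M\otimes\Omega$ be the universal derivation, which has degree zero. Define
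\[\theta\colon D\otimes A_+\to D\otimes\Omega,\qquad\theta(m\otimes a)=m\cdot\delta p(a).\]
If we regard $f\in D\otimes A_+$ as an element of $D[y]$, then
\[\theta(f)=\sum_{s,u}w_s\,\frac{\partial f}{\partial y_u}(x_s)\,\delta x_{s,u},\]
with partial derivatives taken from the right. If $\deg f\le n$ and $\theta(f)=0$, then all $\partial f/\partial y_u$ vanish by (b), and so $f=0$. Thus $\theta$ is injective in degrees at most $n$.

Suppose that $z\ne0$ lies in the kernel of $\pi$ and has degree $d\le n$. Let $z_j\in S^j\otimes D$ be its non-zero component of least word length. Then $j\ge1$. Let $z'\in S^{j-1}\otimes D\otimes A_+$ be obtained from $z_j$ by moving one of the $j$ factors to the end in all possible ways, with Koszul signs. Multiplying that factor back in gives $jz_j$, so $z'\ne0$. By the Leibniz rule,
\[0=\delta\pi(z)\equiv(\pi\otimes1)(1\otimes\theta)(z')\pmod{I^j\otimes\Omega}.\]
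The coefficients of the $\delta x_{s,u}$ have degree $d-1$. By induction, $\pi$ induces an isomorphism $S^{j-1}\otimes D\to I^{j-1}/I^j$ in that degree. Hence $(1\otimes\theta)(z')=0$, contradicting the injectivity of $\theta$.
\end{proof}

From now on all weights are $1$. Then $D_{[n]}$ is the diagonal coinvariant algebra in $k$ sets of $n$ anticommuting variables, which was computed for $k=2$ by Kim and Rhoades \cite{KR}.

\begin{cor}\label{cor:rational}
Let $n\ge1$. The germ map induces a homomorphism $D_{[n]}\to H^*(\cH_{k,n};\BQ)$ that is bijective in degrees less than $n$. In particular,
\[\sum_i\dim H_i(\cH_{k,n};\BQ)\,t^i\equiv(1+t)^{kn}\prod_{j=1}^k\big(1-(-t)^j\big)^{(-1)^j\binom kj}\pmod{t^n}.\]
\end{cor}

\begin{proof}
The algebra $H^*(QT;\BQ)$ is free on primitive classes that restrict to a basis of $A_+$. It is therefore identified with $S$, and $T^n\to QT$ induces the structure map $S\to M_{[n]}$. The homotopy fibre of $T^n\to QT$ is also that of the map $B\Lambda_n\to\widetilde{QT}$ between covering spaces. The cohomology rings of these two spaces are $M_{[n]}/(p(A_1))$ and $S/(A_1)$. Both $M_{[n]}$ and $S$ are free over the exterior algebra on $A_1$, so passing to these quotients does not change $\Tor$.

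Since $\widetilde{QT}$ is simply connected and of finite type, Theorem C gives a convergent Eilenberg--Moore spectral sequence
\[E_2^{-r,d}=\Tor_r^S(M_{[n]},\BQ)_d\Longrightarrow H^{d-r}(\cH_{k,n};\BQ).\]
Its column $r=0$ is $D_{[n]}$, and the edge homomorphism is induced by the germ map. By Proposition \ref{prop:free}(c), all other columns vanish in total degrees less than $n$. This proves the first claim. The formula follows because $S\otimes D_{[n]}\cong M_{[n]}$ in degrees at most $n$.
\end{proof}

Finally let $R=\BQ$. The isomorphisms of Corollary \ref{cor:rational} are induced by the germ maps, so they are natural for injections. Suppose that $n\ge i+m+2$. The terms of $\Tot_n(V)$ in positions $0,\dots,m+1$ involve only sets with more than $i$ elements. They are therefore dual to the corresponding terms of \eqref{eq:cube} in degree $i$, and Proposition \ref{prop:free}(a) gives $H_m^\FI(V)_n=0$. In particular $t_0(V)\le i+1$ and $t_1(V)\le i+2$. Both bounds are attained, by Proposition \ref{prop:lower} and Lemma \ref{lem:relations}. This proves Theorem B(c).

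\begin{thebibliography}{KLMMS}

\bibitem[Ba]{Ba} C.~Bahran, \emph{Regularity and stable ranges of FI-modules}, arXiv:2203.06698.

\bibitem[Be]{Be} F.~Bergeron, \emph{Multivariate diagonal coinvariant spaces for complex reflection groups}, Adv. Math. \textbf{239} (2013), 97--108.

\bibitem[BS]{BS} R.~Bieri and H.~Sach, \emph{Groups of piecewise isometric permutations of lattice points, or Finitary rearrangements of tessellations}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 1663--1724.

\bibitem[Br]{B} K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem[CE]{CE} T.~Church and J.~S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. \textbf{21} (2017), 2373--2418.

\bibitem[CLM]{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[E]{E} E.~Ercan, \emph{Multivariate diagonal harmonics: character polynomials and proofs of two conjectures of Bergeron}, arXiv:2611.00629.

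\bibitem[EB]{X} \emph{Explicit bases for diagonal coinvariants in bounded degree}, preprint, arXiv:2612.36169.

\bibitem[GL]{GL} W.~L. Gan and L.~Li, \emph{Linear stable range for homology of congruence subgroups via FI-modules}, Selecta Math. (N.S.) \textbf{25} (2019), no.~55.

\bibitem[GGN]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015), 3107--3153.

\bibitem[G]{G} D.~Grayson, \emph{Higher algebraic $K$-theory II (after Daniel Quillen)}, Lecture Notes in Math. 551, Springer, 1976, 217--240.

\bibitem[H]{H} C.~H. Houghton, \emph{The first cohomology of a group with permutation module coefficients}, Arch. Math. (Basel) \textbf{31} (1978), 254--258.

\bibitem[KR]{KR} J.~Kim and B.~Rhoades, \emph{Lefschetz theory for exterior algebras and fermionic diagonal coinvariants}, Int. Math. Res. Not. IMRN (2022), no.~4, 2906--2933.

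\bibitem[KLMMS]{KLMMS} A.~Kupers, E.~Lemann, C.~Malkiewich, J.~Miller and R.~J. Sroka, \emph{Scissors automorphism groups and their homology}, arXiv:2408.08081.

\bibitem[Li]{Li} X.~Li, \emph{Ample groupoids, topological full groups, algebraic $K$-theory spectra and infinite loop spaces}, Forum Math. Pi \textbf{13} (2025); arXiv:2209.08087.

\bibitem[MS]{MS} D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. \textbf{31} (1976), 279--284.

\bibitem[N]{N} M.~Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. (2) \textbf{71} (1960), 16--42.

\bibitem[PW]{PW} P.~Patzt and X.~Wu, \emph{Stability results for Houghton groups}, Algebr. Geom. Topol. \textbf{16} (2016), 2365--2377.

\bibitem[Q]{Q} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[RW]{RW} O.~Randal-Williams, \emph{`Group-completion', local coefficient systems and perfection}, Q. J. Math. \textbf{64} (2013), 795--803.

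\bibitem[S]{Se} G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem[SW]{SW} M.~Szymik and N.~Wahl, \emph{The homology of the Higman--Thompson groups}, Invent. Math. \textbf{216} (2019), 445--518.

\bibitem[Z]{Z} I.~Zakharevich, \emph{The $K$-theory of assemblers}, Adv. Math. \textbf{304} (2017), 1176--1218.

\end{thebibliography}

\end{document}
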